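\documentclass[11pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\KK{{\mathbb K}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\mc{\mathcal}
\def\Hom{\mathrm{Hom}}
\def\Aut{\mathrm{Aut}}
\def\Ext{\mathrm{Ext}}
\def\Skein{\mathrm{Skein}}
\def\Hall{\mathrm{Hall}}
\def\cl{\mathrm{cl}}
\def\sort{\mathrm{sort}}
\def\hyp{\mathrm{hyp}}
\def\std{\mathrm{std}}
\def\ba{\mathbf a}
\def\bd{\mathbf d}
\def\bl{{\boldsymbol\lambda}}
\def\bmu{{\boldsymbol\mu}}
\def\lc{{\prec}}
\def\rc{{\succ}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Geodesics and Legendrian skein algebras}
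\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Haiden's conjecture that, for every surface $S$ with boundary, the skein algebra of graded Legendrian links in $S\times\RR$ embeds into the Hall algebra of the Fukaya category of $S$.
The skein algebra turns out to be a free module, with a basis built from hyperbolic geodesics.
Using this basis we describe the image in terms of unipotent characters and list the surfaces for which it is the whole Hall algebra.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A graded curve on a surface plays two roles.
\begin{enumerate}[1)]
\item Its Legendrian lift is an element of a skein algebra.
\item Together with a local system, it is an object of the Fukaya category.
\end{enumerate}
Haiden~\cite{H} turned this observation into a homomorphism $\Phi$ from the Legendrian skein algebra to the Hall algebra of the Fukaya category.
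He proved that $\Phi$ is bijective for disks and injective for the unmarked annulus with its standard grading, and conjectured that it is always injective \cite[Conjecture 1.4]{H}.
An approach by gluing, joint with Cooper, was announced there, and the category of tangles needed for it was computed in~\cite{Hflags}.
As far as we know, no further case of the conjecture has appeared.
On the Hall side, presentations are known for disks and for various annuli by work of Cooper--Samuelson~\cite{CS1,CS2}, Bobi\'nski--Schmude~\cite{BS} and Chen--Yang~\cite{CY}.
Here we prove the conjecture, and determine both the source and the image of $\Phi$.

\subsection{The homomorphism}

Let $S$ be a compact connected surface with nonempty boundary, $N\subset\partial S$ a finite set, $\theta$ a Liouville form, and $\eta$ a line field on $S$.
(For disconnected $S$, take tensor products over the components.)
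Put $R:=\ZZ[t^{\pm1},(t-1)^{-1}]$.
Graded Legendrian links in $(S\times\RR,dz+\theta)$ with endpoints over $N$, modulo the relations recalled in Subsection~\ref{subsec_setup}, form an $R$-algebra $\Skein$.
We write $\Skein_q$ for its base change to $\QQ$ along $t\mapsto q$.

Objects of the Fukaya category $\mc F^\vee$ over $\KK=\FF_q$ are triples $(L,E,\delta)$ of a link, a local system on it, and a Maurer--Cartan element.
Their isomorphism classes are a basis of the $\QQ$-algebra $\Hall(\mc F^\vee)$.
By \cite[Lemma 4.2, Theorem 4.3]{H}, the formula
\begin{equation}\label{eq_phi}
\Phi(L)=(q-1)^{-|\pi_0(L)|}q^{-e(L)}\sum_{\mathrm{rk}\,E=1}\ \sum_{\delta}\,[(L,E,\delta)]
\end{equation}
defines an algebra homomorphism $\Phi:\Skein_q\to\Hall(\mc F^\vee)$.
The integer $e(L)$ is a signed count of crossings and does not depend on $q$.

\subsection{Main result}

\begin{theorem}\label{thm_A}
The homomorphism $\Phi$ is injective for all $(S,N,\theta,\eta)$ and all finite fields.
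\end{theorem}

This is proved in Subsection~\ref{subsec_inj}, by finding a basis on which $\Phi$ can be computed.
Give $S$ a hyperbolic metric with strictly convex boundary.
Let $\Gamma$ be the set of unoriented graded geodesics which are either closed and primitive, or nonconstant arcs with endpoints in $N$.
Self-intersections are allowed.
A \textbf{multicurve} $\bl$ assigns a partition $\lambda_\gamma$ to each $\gamma\in\Gamma$, such that almost all $\lambda_\gamma$ are empty and all parts of $\lambda_\gamma$ equal $1$ if $\gamma$ is an arc.
A part $k$ of $\lambda_\gamma$ stands for a curve running $k$ times along $\gamma$.
We will see that the geodesics have preferred Legendrian lifts, which are pairwise disjoint.
Cabling these lifts gives a link $L_\bl$.

\begin{theorem}\label{thm_B}
$\Skein$ is a free $R$-module with basis the links $L_\bl$.
\end{theorem}

See Subsection~\ref{subsec_integral}.
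This is a Legendrian counterpart of Przytycki's theorem on HOMFLY-PT skein modules of thickened surfaces~\cite{Prz}.
The usual reduction to descending diagrams is not available here, since a Legendrian crossing can be switched only if its two strands can be brought together.

To describe the image, let $m:\Gamma\to\ZZ_{\geq0}$ have finite support and put $G_m:=\prod_{\gamma\text{ closed}}GL_{m_\gamma}(\FF_q)$.
Each $A\in G_m$ gives an object $O(m,A)$ of $\mc F^\vee$, in which the lift of $\gamma$ carries a local system of rank $m_\gamma$, with monodromy $A_\gamma$ if $\gamma$ is closed.
Recall that an irreducible character of $G_m$ is \textit{unipotent} if it occurs in the permutation representation on tuples of complete flags.

\begin{theorem}\label{thm_C}
The image of $\Phi$ has a basis consisting of the elements
\[
\sum_{A\in G_m}\chi(A)\,[O(m,A)],
\]
where $m$ is as above and $\chi$ is a unipotent character of $G_m$.
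The map $\Phi$ is an isomorphism if and only if $S$ is a disk, or an annulus along whose core $\eta$ has nonzero winding number.
\end{theorem}

The proof is in Subsection~\ref{subsec_image}.
There we also deduce that the derived Hall numbers of direct sums of arcs are specializations of elements of $R$.
For tame quivers, results of this kind are due to Ruan--Zhang~\cite{RZ}.

\subsection{Method}

The argument has two halves, which use two different Liouville forms.

The first is the Levi-Civita connection form of the hyperbolic metric.
That geodesics are Legendrian for a connection is classical, and a related device underlies the balanced curves of Seidel~\cite{Sei}.
What matters here is that the height of a lifted geodesic equals its grading function.
As a result no transverse crossing of geodesics can carry a Maurer--Cartan element, and \eqref{eq_phi} reduces to a computation in the annulus.
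This extends the ordering by phase which is used for the disk in~\cite{H}.

The second form comes from a handle decomposition.
It puts links in a normal form like Gompf's~\cite{Gom}, to which Rutherford's reduction of fronts~\cite{Rut} applies.
We then slide crossings over the handles, in the spirit of the work of Geck--Pfeiffer~\cite{GP} and He~\cite{He} on elements of minimal length.
This bounds the number of generators of each piece of a filtration of $\Skein$, and the bound equals the number of geodesic links in that piece.
To pass from $\QQ$ to $R$ we use rationality of zeta functions, as Katz does in the appendix to~\cite{HRV}.

\subsection{Further directions}

Gorsky--Haiden~\cite{GH} have defined Hall algebras suited to $\ZZ/2m$-graded Fukaya categories, so injectivity can be asked for there as well.
Both halves of our proof use the order on $\ZZ$, and we do not know how to adapt them.

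\subsection{Outline}

Section~\ref{sec_prelim} collects what we need from~\cite{H} and shows that the Liouville form may be changed.
Geodesic links and their images in the Hall algebra are the subject of Section~\ref{sec_geod}.
Section~\ref{sec_span}, which makes no use of Fukaya categories, contains the upper bound.
The two are compared in Section~\ref{sec_proofs}.

\section{Skein algebras and Fukaya categories}\label{sec_prelim}

The definitions of $\Skein$, $\mc F^\vee$ and $\Phi$ are those of~\cite{H}.
In Subsection~\ref{subsec_setup} we state the properties which will be used, and in Subsection~\ref{subsec_moser} we compare different Liouville forms.

\subsection{Setup and conventions}\label{subsec_setup}

Orient $S$ by $d\theta$ and choose a metric.
A \textbf{grading} of an immersed curve is a continuous function $\phi$ on it such that rotating $\eta$ by $\pi\phi$ gives the tangent line.
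A \textbf{link} is a compact embedded Legendrian curve in $S\times\RR$ with a grading of its projection.
It meets $\partial S\times\RR$ exactly at its endpoints, transversely and over $N$.

\subsubsection*{Skein relations}

In a chart with contact form $dz-y\,dx$ we draw fronts.
The grading becomes an integer \textit{potential} on the strands, which at a cusp is greater by one on the lower branch.
Write $\sigma$, $\lc$, $\rc$ for a crossing, a left cusp and a right cusp, and compose tangles by juxtaposition.
For adjacent parallel strands with potentials $a$ (lower) and $b$ (upper), the relations of \cite[Subsection 4.1]{H} read
\begin{gather}
1=t^{(-1)^{a-b+1}}\sigma\sigma+\delta_{a,b+1}(t-1)\,\rc\lc-\delta_{a,b}(1-t^{-1})\,\sigma,\tag{S1}\label{S1}\\
\lc\rc=(t-1)^{-1},\tag{S2}\label{S2}
\end{gather}
and (S3) says that a front with a zigzag is zero.
If a bar denotes a component of $N\times\RR$, the boundary relations are $|\rc=(t-1)^{-1}$ and
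\begin{equation}
|1=t^{s(b-a+1)}\,|\sigma+\delta_{a,b+1}(t-1)\,|\lc,\tag{S1b}\label{S1b}
\end{equation}
with $s(k)=(-1)^k$ for $k>0$ and $s(k)=0$ otherwise.
For $a=b$ we get
\begin{equation}\label{eq_hecke}
\sigma^2=(t-1)\sigma+t,\qquad |\sigma=t\,|1.
\end{equation}

\subsubsection*{The Fukaya category}

\begin{enumerate}[(F1)]
\item
Morphisms from $(L_0,E_0)$ to $(L_1,E_1)$ are generated by the intersection points of the projections, after a small perturbation.
A generator has \textbf{degree} $\lceil\phi_1-\phi_0\rceil$ and \textbf{height} $z_0-z_1$, the height being computed in the limit of vanishing perturbation.
The structure maps count immersed polygons and respect the filtration by height.
A Maurer--Cartan element lies in $\Hom^1_{>0}$ and solves an equation with values in $\Hom^2_{>0}$ \cite[Subsections 3.1, 3.2]{H}.

\item
Let $\mc C_0$ be the category with morphisms $\Hom_{\geq0}/\Hom_{>0}$.
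For local systems $E,E'$ on one link this quotient is the Morse complex with coefficients in $\Hom(E,E')$.
Hence $(L,E)\cong(L,E')$ in $\mc C_0$ if and only if $E\cong E'$.

\item
Let $I$ be a circle and $C_k\subset J^1I$ the closure of the braid $\sigma_1\cdots\sigma_{k-1}$, with potential $0$.
The Fukaya category of the annulus around $I$ is the bounded derived category of local systems on $I$, that is, of finite-dimensional $\KK[x^{\pm1}]$-modules.
By \cite[Lemma 4.13]{H},
\[
\Phi(C_k)=c_k:=(q-1)^{-1}\sum_f\,[\KK[x]/(f)],
\]
summed over monic $f$ of degree $k$ with $f(0)\neq0$.
This element is fixed by $x\mapsto\pm x^{\pm1}$, so conventions for monodromy play no role.
If $I$ is an interval with marked endpoints, let $C_1$ be the zero section, so that $\Phi(C_1)=c_1:=(q-1)^{-1}[\KK]$.
In both cases the stacked link $C_\lambda:=C_{\lambda_1}\cdots C_{\lambda_l}$ maps to the product $c_\lambda:=c_{\lambda_1}\cdots c_{\lambda_l}$ in the Hall algebra of local systems on $I$, where
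\[
[V][V']=|\Hom(V',V)|^{-1}\sum_{\xi\in\Ext^1(V',V)}[\text{middle term of }\xi].
\]

\item
Suppose two objects $X,Y$ of a filtered curved $A_\infty$-category are isomorphic in $\mc C_0$.
Then for each Maurer--Cartan element $\delta$ of $X$ there is one, $\delta'$, of $Y$ with $(X,\delta)\cong(Y,\delta')$ \cite[Proposition 2.2]{H}.
\end{enumerate}

\subsection{Changing the Liouville form}\label{subsec_moser}

Replacing $\theta$ by $\theta+df$ and $z$ by $z-f$ changes neither $\Skein$ nor $\mc F^\vee$ nor $\Phi$.
We therefore allow forms which are Liouville up to an exact form.

Let $\ba$ be a finite, possibly empty, union of disjoint properly embedded arcs with endpoints off $N$.
Call a $1$-form \textbf{$\ba$-positive} if, after adding an exact form, it pulls back to zero on $\ba$ and to a positive form on $\partial S$.
This says that its class lies in a certain open convex cone in $H^1(\partial S\cup\ba;\RR)$.
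Let $\mc L(\ba)$ be the set of $\ba$-positive forms $\theta$ with $d\theta>0$.
It is convex and contained in $\mc L(\emptyset)$.
The next lemma is a version of Moser's argument.
For the independence of the Fukaya category from the Liouville form see also Mamaev~\cite{Mam}.

\begin{lemma}\label{lem_moser}
Let $\theta_0,\theta_1\in\mc L(\ba)$.
There are an embedding $\psi:S\to S$ and a constant $c>0$ such that $\psi^*\theta_1-c\theta_0$ is exact and the following hold.
\begin{enumerate}[1)]
\item $\psi$ is isotopic to the identity through embeddings which fix $N$, preserve $\partial S$ near $N$, and under which the preimage of $\ba$ is $\ba$.
\item $\psi$ induces an isomorphism $\Skein(\theta_0)\to\Skein(\theta_1)$. It takes links to links, and so does its inverse.
\item $\psi$ induces a fully faithful functor $\mc F^\vee(\theta_0)\to\mc F^\vee(\theta_1)$, compatible with $\Phi$.
\end{enumerate}
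\end{lemma}

\begin{proof}
Put $\theta_s:=(1-s)\theta_0+s\theta_1$.
For large $C$ the form $\mu_s:=\theta_1-\theta_0+C\theta_s$ is $\ba$-positive for $s=0,1$.
For these two values choose $f_s$ such that $\mu_s-df_s$ is zero on $\ba$, is nonnegative on $\partial S$, is zero on $\partial S$ near $N$, and vanishes as a covector at the points of $N$.
Linear interpolation gives such an $f_s$ for all $s\in[0,1]$.

Define $V_s$ by $i_{V_s}d\theta_s=df_s-\mu_s$.
This vector field nowhere points outward, is tangent to $\ba$, is tangent to $\partial S$ near $N$, and vanishes on $N$.
Its flow $\psi_{r,s}$ from time $r$ to time $s\geq r$ therefore consists of embeddings as in 1).
By Cartan's formula, $\frac{d}{ds}\psi_{r,s}^*\theta_s=-C\psi_{r,s}^*\theta_s$ modulo exact forms.
So $\psi_{r,s}^*\theta_s=c\,\theta_r-dk$ with $c=e^{-C(s-r)}$ and some function $k$, and $(p,z)\mapsto(\psi_{r,s}(p),cz+k(p))$ is a contact embedding.
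Gradings are carried along the isotopy.
Set $\psi:=\psi_{0,1}$.

The same construction for the reversed path gives embeddings $\psi_{s,r}$.
The families $\psi_{s,0}\psi_{0,s}$ and $\psi_{s,1}\psi_{1,s}$ lift to isotopies of contact embeddings, which join both composites of $\psi_{0,1}$ and $\psi_{1,0}$ to the identity.
This proves 2).

Every component of $S\setminus\psi(S)$ meets $\partial S$, so an immersed polygon with boundary in $\psi(S)$ lies in $\psi(S)$.
Thus $\psi$ identifies generators, degrees and polygons, and multiplies heights by $c$.
This proves 3).
\end{proof}

It therefore suffices to prove Theorems~\ref{thm_A} and~\ref{thm_B}, and the first part of Theorem~\ref{thm_C}, for one form.
For any other form, $L_\bl$ and $O(m,A)$ are defined as images under $\psi$.

\section{Geodesic links}\label{sec_geod}

In Subsection~\ref{subsec_hyp} we choose a form for which all graded geodesics are Legendrian.
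Satellites of their lifts are studied in Subsection~\ref{subsec_sat}, and $\Phi(L_\bl)$ is computed in Subsection~\ref{subsec_map}.

\subsection{The hyperbolic form}\label{subsec_hyp}

Suppose $S$ carries a metric of curvature $-1$.
Locally choose a positive orthonormal frame $e_1,e_2$ with $e_1$ spanning $\eta$, and put
\[
\theta_\hyp:=\tfrac1\pi\langle\nabla e_1,e_2\rangle .
\]
This does not depend on the sign of $e_1$, and a homotopy of $\eta$ changes it by an exact form.
The structure equations give
\begin{equation}\label{eq_structure}
\pi\,d\theta_\hyp=d\mathrm{Area},\qquad \pi(d\phi+\theta_\hyp)=k_g\,ds,
\end{equation}
the second along any graded curve with geodesic curvature $k_g$.

\begin{lemma}\label{lem_metric}
There are a hyperbolic metric on $S$ with strictly convex boundary and a system $\ba$ of disjoint geodesic arcs, with endpoints off $N$ and cutting $S$ into a disk, such that $\theta_\hyp\in\mc L(\ba)$.
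\end{lemma}

\begin{proof}
If $S$ is a disk, take a round hyperbolic disk and $\ba=\emptyset$, and apply Stokes' theorem.
Otherwise give the interior of $S$ a complete hyperbolic metric with funnel ends.
Choose disjoint complete geodesics which cut it into a disk and run radially in the funnels.
Let $S_r$ be the closed $r$-neighborhood of the convex core, and $\ba$ the part of these geodesics in $S_r$.
Subtract an exact form from $\theta_\hyp$ so that it vanishes along the complete geodesics.
By Stokes' theorem and \eqref{eq_structure}, its integral over each component of $\partial S_r\setminus\ba$ tends to $+\infty$ with $r$.
So it is $\ba$-positive on $S_r$ for large $r$, and we identify $S$ with $S_r$.
\end{proof}

Fix such a metric and take $\theta=\theta_\hyp$.
By \eqref{eq_structure}, for each $\gamma\in\Gamma$ the curve
\[
\Lambda_\gamma:=\{(\gamma(s),\phi(s))\}\subset S\times\RR
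\]
is Legendrian.
A point of $\Lambda_\gamma$ determines a tangent line of $\gamma$ together with its grading.
Hence the $\Lambda_\gamma$ are embedded and pairwise disjoint.

By a \textbf{gate} we mean an arc of $\ba$ or a short interval in $\partial S$ around a point of $N$.
Grade each gate once and for all.
For a graded curve or link $L$ transverse to the gates, let $\bd(L)(g,j)$ be the number of its intersection points with the gate $g$ which have degree $\lceil\phi_L-\phi_g\rceil=j$.
Such finitely supported functions are ordered pointwise.
Put
\[
\bd(\bl):=\sum_\gamma|\lambda_\gamma|\,\bd(\gamma),\qquad \mc M(\bd):=\{\bl\mid\bd(\bl)\leq\bd\}.
\]
A graded geodesic is determined by the sequence of gates it passes, the directions in which it does so, and one of the degrees.
So $\mc M(\bd)$ is finite.

\subsection{Satellites}\label{subsec_sat}

Fix finitely many $\gamma\in\Gamma$ and let $\Lambda$ be the union of their lifts.
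Extend each $\gamma:I\to S$ to a symplectic immersion of a neighborhood $\nu_\gamma$ of the zero section in $T^*I$.
Take $\nu_\gamma$ so thin that the induced map of universal covers is an embedding.
The immersion lifts to a map $\nu_\gamma\times\RR\to S\times\RR$ which preserves contact forms and sends the zero section to $\Lambda_\gamma$.

Given \textit{patterns} $P_\gamma\subset J^1I$ without cusps and of potential $0$, scale their coordinates $(y,z)$ by a small $\varepsilon>0$ and take the union of the images.
We call the result a \textbf{satellite} of $\Lambda$, and tacitly perturb it so that its projection is generic.
The link $\Lambda$ is itself a satellite.
Define $L_\bl$ as the satellite with patterns $C_{\lambda_\gamma}$.
Then $\bd(L_\bl)=\bd(\bl)$.

A generator of the morphism complex between two satellites is \textbf{short} if it comes from an intersection point within one $\nu_\gamma$, and \textbf{long} otherwise.

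\begin{lemma}\label{lem_short}
For small $\varepsilon$ the following hold.
\begin{enumerate}[1)]
\item Short generators have degree $0$ or $1$.
\item A long generator has either positive height and degree $\leq0$, or negative height and degree $\geq1$.
\item The polygons all of whose inputs are short are exactly the images of the polygons in the $\nu_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a short generator $\phi_1-\phi_0$ is close to $0$, which gives 1).

Since $\Lambda$ is compact and embedded and its projection is an immersion, there is an $h_0>0$ such that distinct points of $\Lambda$ over one point of $S$ differ in $z$ by more than $2h_0$.
So the height $h$ of a long generator satisfies $|h|>h_0$.
We have $z=\phi$ on $\Lambda$, hence $|z-\phi|<h_0/2$ on the satellites.
It follows that $\phi_1-\phi_0$ is nonzero and has the sign of $-h$, which gives 2).

For 3), cut the boundary of the polygon at the output corner.
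As all other corners are short, the resulting path comes from a path in one $\nu_\gamma$.
Lift the polygon to the universal cover $\widetilde S$.
Its boundary then lies in a single embedded strip $\widetilde\nu_\gamma\subset\widetilde S$, so the output corner is short as well.
Each component of the complement of the strip meets $\partial\widetilde S$.
Hence the whole polygon lies in the strip and comes from $\nu_\gamma$.
The converse is clear.
\end{proof}

\subsection{Mapping to the Hall algebra}\label{subsec_map}

Let $V=(V_\gamma)$ be a family of local systems on the $\Lambda_\gamma$, almost all zero.
By Lemma~\ref{lem_short} we have $\Hom^2_{>0}=0$ on every satellite.
So $O(V):=(\Lambda,V,0)$ is an object of $\mc F^\vee$, which we call a \textbf{geodesic object}.
These are the objects $O(m,A)$ of the introduction.

\begin{prop}\label{prop_distinct}
If $O(V)\cong O(V')$, then $V_\gamma\cong V'_\gamma$ for all $\gamma$.
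\end{prop}

\begin{proof}
Choose $\Lambda$ large enough to support both objects.
By Lemma~\ref{lem_short}, every morphism of degree $\leq0$ between local systems on $\Lambda$ lies in $\Hom_{\geq0}$.
This applies to an isomorphism, its inverse, and the two homotopies.
Reducing them modulo $\Hom_{>0}$ gives an isomorphism in $\mc C_0$, and we conclude by (F2).
\end{proof}

Thus $\bigotimes_\gamma[V_\gamma]\mapsto[O(V)]$ extends to an injective linear map, again denoted by $O$, from the restricted tensor product of the Hall algebras of local systems on the $\Lambda_\gamma$ to $\Hall(\mc F^\vee)$.

\begin{prop}\label{prop_value}
There is an integer $e_\bl$, independent of $q$, such that
\[
\Phi(L_\bl)=q^{-e_\bl}\,O\Big(\bigotimes\nolimits_\gamma c_{\lambda_\gamma}\Big).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem_short}, the space $\Hom^1_{>0}$ of $L_\bl$ is spanned by short generators, and the Maurer--Cartan equation is vacuous both for $L_\bl$ and for the patterns.
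So the pairs $(E,\delta)$ in \eqref{eq_phi} correspond bijectively to families of such pairs $(E_\gamma,\delta_\gamma)$ on the $C_{\lambda_\gamma}$.

By (F3), the object $(C_{\lambda_\gamma},E_\gamma,\delta_\gamma)$ is isomorphic in $\nu_\gamma$ to the zero section with some local system $V_\gamma$.
Regard these isomorphisms, their inverses and the homotopies as combinations of short generators on $S$.
By Lemma~\ref{lem_short} 3) the identities between them remain true there.
Hence $(L_\bl,E,\delta)\cong O(V)$.

Now sum over $(E,\delta)$.
The prefactor in \eqref{eq_phi} is the product of those of the patterns, times $q^{-e_\bl}$, where $e_\bl$ is the contribution of the long crossings to $e(L_\bl)$.
\end{proof}

For a partition $\mu$ let $J_\mu:=\bigoplus_i\KK[x]/(x-1)^{\mu_i}$.
For a multicurve $\bmu$ let $U_\bmu$ be the geodesic object with $V_\gamma=J_{\mu_\gamma}$ on closed geodesics and $V_\gamma$ of rank $|\mu_\gamma|$ on arcs.

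\begin{lemma}\label{lem_det}
Let $D(q)$ be the square matrix, indexed by $\mc M(\bd)$, whose $(\bl,\bmu)$-entry is the coefficient of $[U_\bmu]$ in $\Phi(L_\bl)$.
Then $\det D(q)=q^a(q-1)^b$ for integers $a,b$ independent of $q$.
\end{lemma}

\begin{proof}
By Propositions~\ref{prop_distinct} and~\ref{prop_value}, the entry is $q^{-e_\bl}$ times the product over $\gamma$ of the coefficient of $[J_{\mu_\gamma}]$ in $c_{\lambda_\gamma}$.
(On an arc, read $x=1$.)

Suppose $[J_\mu]$ occurs in $c_\lambda$.
Then $J_\mu$ is an iterated extension of cyclic modules of dimensions $\lambda_1,\dots,\lambda_l$, and these must be the $J_{(\lambda_i)}$.
Left exactness of $\Hom(J_{(r)},-)$ gives
\[
\sum_i\min(r,\mu_i)\leq\sum_i\min(r,\lambda_i)\qquad\text{for all }r.
\]
So $\mu\geq\lambda$ in the dominance order.
If $\mu=\lambda$, then every $\Hom(J_{(r)},-)$ is exact on each of the extensions, so they all split.
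The coefficient of $[J_\lambda]$ is therefore $(q-1)^{-l}q^{-\sum_{i<j}\lambda_j}$.
Thus $D(q)$ is triangular, with diagonal entries of the stated form.
\end{proof}

\section{Spanning the skein}\label{sec_span}

This section is devoted to the following bound.

\begin{prop}\label{prop_bound}
For each $\bd$ there is a family of $|\mc M(\bd)|$ links whose $R$-span in $\Skein$ contains every link $L$ with $\bd(L)\leq\bd$.
\end{prop}

Subsection~\ref{subsec_tangles} treats tangles in a half-plane, and Subsection~\ref{subsec_closure} presents every link as the closure of such a tangle.
In Subsection~\ref{subsec_sort} we gather parallel strands into bundles, which reduces the count in Subsection~\ref{subsec_count} to one in Iwahori--Hecke algebras.

\subsection{Tangles}\label{subsec_tangles}

Let $X$ be a finite totally ordered set with a potential $X\to\ZZ$.
Let $\mc T(X)$ be the $R$-module generated by graded Legendrian tangles with left boundary $X$ and empty right boundary, modulo isotopy and (S1)--(S3).
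By \cite[Proposition 4.5]{H}, which rests on~\cite{Rut}, it is spanned by fronts without left cusps.
We write $\sigma_iT$, $\lc_iT$, $\rc_iT$ for the result of attaching a crossing or cusp on the left of $T$ in positions $i,i+1$, counted from the bottom.

A \textbf{ruling} of $X$ is an involution $\rho$ without fixed points, such that in each pair the potential of the lower point is greater by one than that of the upper point.
Its \textbf{length} $\ell(\rho)$ is its number of inversions.
Join each pair by a \textit{wedge}, made of a segment of slope $1$ from the lower point and a segment of slope $-1$ from the upper point, meeting in a right cusp.
Let $W_\rho$ be the union of the wedges.
No three segments are concurrent and no cusp lies on another segment, so $W_\rho$ does not depend, up to isotopy, on the positions of the points.
Tangles indexed by rulings also appear in~\cite{Hflags}.
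Let $s_i$ be the transposition of $i$ and $i+1$.

\begin{lemma}\label{lem_wedge}
\begin{enumerate}[1)]
\item If $\rho(i)<\rho(i+1)$, then $\sigma_iW_\rho=W_{s_i\rho s_i}$ and $\ell(s_i\rho s_i)=\ell(\rho)+2$.
\item The $W_\rho$ span $\mc T(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) The claim about lengths is a count of inversions.
Place the points $i$ and $i+1$ very close together.
If $\rho(i)<i$ and $i+1<\rho(i+1)$, exchanging them creates exactly the crossing $\sigma_i$.

Suppose $i+1<\rho(i)$.
Then the lower segments of the two wedges bound a thin strip.
Slide $\sigma_i$ along this strip, by third Reidemeister moves, until it reaches the cusp of the wedge ending at $\rho(i)$.
The lower segment of the other wedge now crosses both branches of this cusp.
A second Reidemeister move removes the two crossings and leaves the wedges nested, which is $W_{s_i\rho s_i}$.
The remaining case, $\rho(i+1)<i$, is the mirror image.

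2) We use induction on $|X|$, the case $X=\emptyset$ being clear.
A nonempty front without left cusps has the form $\beta\,\rc_iT$ with $\beta$ a braid.
By induction $T$ is a combination of wedge fronts, hence so is $\rc_iT$.
It remains to show that each $\sigma_iW_\rho$ is a combination of wedge fronts.
If $\rho(i)<\rho(i+1)$, this is 1).

If $\rho(i)=i+1$, then $\sigma_iW_\rho=0$.
Indeed, composing \eqref{S1} for $a=b+1$ with $\rc$ and using \eqref{S2} gives $\sigma^2\rc=0$.
Then \eqref{S1} for $a=b-1$ gives $\sigma\rc=t\sigma^3\rc=0$.

In all other cases $W_\rho=\sigma_iW_{\rho'}$ by 1), where $\rho'=s_i\rho s_i$.
Then \eqref{S1} expresses $\sigma_iW_\rho$ through $W_{\rho'}$, $W_\rho$ and $\rc_i\lc_iW_{\rho'}$, and induction applies to $\lc_iW_{\rho'}$.
\end{proof}

\subsection{Closures}\label{subsec_closure}

By Lemma~\ref{lem_moser} we may prove Proposition~\ref{prop_bound} for any form in $\mc L(\ba)$.
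Present $S$ as a round disk with the form $\frac12(x\,dy-y\,dx)$, to which Weinstein $1$-handles with cocores $\ba$ are attached.
On a handle the form is $-2v\,du-u\,dv$, with core $v=0$ and cocore $u=0$.
We place the feet of the handles and the points of $N$ on the half $x<0$ of the boundary circle.
Call the resulting form $\theta_\std$ and its Liouville field $Z$.

The trajectories of $Z$ from the origin to the centers of the handles and to the points of $N$ form a graph with one inner vertex, a loop for each handle, and a \textit{leg} for each point of $N$.
The form $\theta_\std$ vanishes along this graph.
Each half-edge $h$ at the origin leads to a gate $g(h)$, and starts as a ray $y=\kappa_hx$, $x<0$.
Order the half-edges by $\kappa_h$.
Let $\bar h$ be the other half of the same loop, and put $\bar h:=h$ for a leg.

Suppose that for each gate $g$ we have a finite set $X_g\subset\RR$ with a degree function.
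For each $\zeta\in X_g$, place a copy of the loop or leg through $g$ at height $z=\zeta$, graded so as to have the given degree at $g$.
Over the disk the contact form is $dz'-y\,dx$ with $z'=z+xy/2$, and the rays, extended to infinity, have fronts
\[
z'=\zeta+\kappa_hx^2/2 .
\]
For $x\ll0$ these are disjoint.
They are ordered lexicographically, like the set $X:=\bigsqcup_hX_h$, where $X_h$ is a copy of $X_{g(h)}$.
On each $X_h$ the potential differs from the degree by a constant depending only on $h$.

Given a tangle $T$ with left boundary $X$, cut the rays at some $x\ll0$ and replace their right-hand parts by $T$.
Shrink the result by $(x,y,z)\mapsto(\varepsilon x,\varepsilon y,\varepsilon^2z)$ until $T$ lies over the disk, and continue the rays along the loops and legs.
This defines the \textbf{closure} map
\[
\cl:\mc T(X)\longrightarrow\Skein .
\]
A neighborhood of a loop or leg is a neighborhood of the zero section in its $1$-jet space, so a tangle on the strands of $X_h$ can be slid along it.
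If $h$ is a leg, this makes \eqref{S1b} applicable.
Otherwise it gives
\begin{equation}\label{eq_slide}
\cl(\sigma_{h,i}T)=\cl(\sigma_{\bar h,i}T),\qquad \cl(\rc_{h,i}T)=\cl(\lc_{\bar h,i}T),
\end{equation}
where the subscript $h,i$ refers to positions $i,i+1$ within $X_h$.

Call $X$ \textbf{sorted} if the degree is weakly increasing on each $X_g$.
For each $\bd$ there is, up to isotopy, one sorted set $X_\bd$ with $\bd(g,j)$ points of degree $j$ in $X_g$.
The second step of the next proof follows \cite[Lemma 4.11]{H}.

\begin{lemma}\label{lem_closure}
Every link $L$ with $\bd(L)\leq\bd$ lies in $\sum_{\bd'\leq\bd}\cl\,\mc T(X_{\bd'})$.
\end{lemma}

\begin{proof}
Near a cocore, $(u,v,z-uv)$ are $1$-jet coordinates and $L$ consists of the $1$-jets of functions of $u$.
After a perturbation their values at $u=0$ are distinct.
Precomposing with a map which collapses a short interval around $0$, we make them constant there.
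In the same way, straighten the ends of $L$ so that they run along the legs.
This does not change $\bd(L)$.

Apply the backward flow of the contact field $Z+z\partial_z$, prolonging the ends along the legs.
The straightened pieces remain pieces of loops and legs at constant height.
The rest of $L$ is compact and misses the cocores, so it converges to the origin.
Hence $L$ is isotopic to $\cl(T)$ for some $T\in\mc T(X)$, where $X_g$ has $\bd(L)(g,j)$ points of degree $j$.

Now use induction, first on $|X|$ and then on the number of pairs in the $X_g$ whose degrees are in decreasing order.
If $X$ is not sorted, there is such a pair in adjacent positions $i,i+1$ of some $X_h$.
If $h$ is not a leg, \eqref{S1} and \eqref{eq_slide} express $\cl(T)$ through $\cl(\sigma_{h,i}\sigma_{\bar h,i}T)$ and possibly $\cl(\lc_{h,i}\lc_{\bar h,i}T)$.
If $h$ is a leg, \eqref{S1b} expresses it through $\cl(\sigma_{h,i}T)$ and possibly $\cl(\lc_{h,i}T)$.
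In both cases the first term has one decreasing pair less, and in the second two points have been deleted from $X_{g(h)}$.
\end{proof}

\subsection{Sorting}\label{subsec_sort}

Fix $X=X_\bd$.
A \textbf{block} is the set of points of one degree in one $X_h$.
Let $\tau$ be the involution of $X$ which identifies $X_h$ with $X_{\bar h}$.
It maps blocks to blocks, preserving their order, and is the identity on the legs.
Since $X$ is sorted, no ruling pairs two points of the same $X_h$.
So if $i,i+1$ lie in one block, Lemma~\ref{lem_wedge} and \eqref{eq_hecke} give
\begin{equation}\label{eq_action}
\sigma_iW_\rho=
\begin{cases}
W_{s_i\rho s_i}&\text{if }\rho(i)<\rho(i+1),\\
(t-1)W_\rho+tW_{s_i\rho s_i}&\text{if }\rho(i)>\rho(i+1).
\end{cases}
\end{equation}

For a ruling $\rho$ and a block $B$, let $w$ be the permutation of $B$ with $wx<wy\iff\rho x<\rho y$.
Put $v:=w$ if $B$ belongs to a leg, and $v:=w\cdot\tau w\tau$ otherwise.
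Then $v$ commutes with $\tau$.
Define $\sort_B(\rho):=v\rho v^{-1}$.

\begin{lemma}\label{lem_move}
Let $\rho'=\sort_B(\rho)$.
Either $\cl(W_\rho)=\cl(W_{\rho'})$ and $\ell(\rho')=\ell(\rho)$, or $\cl(W_\rho)$ is a combination of closures of wedge fronts of smaller length.
\end{lemma}

\begin{proof}
The ruling $\rho_1:=w\rho w^{-1}$ is increasing on $B$.
Removing the descents of $\rho$ on $B$ one at a time, we get
\[
W_\rho=\sigma_{i_1}\cdots\sigma_{i_l}W_{\rho_1},\qquad w=s_{i_l}\cdots s_{i_1},\qquad\ell(\rho)=\ell(\rho_1)+2l .
\]
If $l=0$, then $\rho'=\rho$.
If $l>0$ and $B$ belongs to a leg, then $\cl(W_\rho)=t^l\cl(W_{\rho_1})$ by \eqref{eq_hecke}, and $\rho_1$ is shorter.
Otherwise \eqref{eq_slide} gives
\[
\cl(W_\rho)=\cl(\sigma_{\tau i_l}\cdots\sigma_{\tau i_1}W_{\rho_1}).
\]
Expand the right-hand side by \eqref{eq_action}.
If the first case occurs at all $l$ steps, the result is $\cl(W_{\rho'})$ and $\ell(\rho')=\ell(\rho)$.
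If not, all terms have length less than $\ell(\rho_1)+2l$.
\end{proof}

The \textbf{itinerary} of $x\in X$ is the function which sends each word $\omega$ in the letters $\rho,\tau$ to the block containing $\omega x$.
The \textbf{type} of $\rho$ is the multiset of itineraries of all points.
It is preserved by every $\sort_B$.
Fix a type and let $Y$ be its underlying set.
The involutions $\rho,\tau$ and the assignment of blocks descend to $Y$, where they depend only on the type.

\begin{lemma}\label{lem_sync}
There is a total order on $Y$ with the following property.
Every ruling of the given type is carried, by a finite sequence of the operations $\sort_B$, to one for which the itinerary map $X\to Y$ is weakly increasing.
\end{lemma}

\begin{proof}
Identifying $X$ with itself by $v$, we may regard $\sort_B$ as keeping $\rho$, $\tau$ and the blocks fixed, and changing the order.
Define a map on ordered pairs by
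\[
f_B(x,y):=
\begin{cases}
(\rho x,\rho y)&\text{if }x,y\in B,\\
(\rho\tau x,\rho\tau y)&\text{if }x,y\in\tau B,\\
(x,y)&\text{otherwise.}
\end{cases}
\]
Then $(x,y)$ is increasing in the new order if and only if $f_B(x,y)$ is increasing in the old one.

The same formula defines $f_B$ on pairs of distinct elements of $Y$.
Call such a pair \textit{separated} if its members lie in different blocks.
Separated pairs are fixed by all $f_B$.
We claim that each pair $(x,y)$ is separated by some composite of the $f_B$.
As $x\neq y$, there is a shortest word $\omega$ such that $\omega x$ and $\omega y$ lie in different blocks.
Since $\tau$ maps blocks to blocks, $\omega$ is a product of factors $\rho$ and $\rho\tau$.
On a pair lying in a block $B$ these factors are realized by $f_B$ and $f_{\tau B}$, which proves the claim.

Now argue as in the usual construction of a synchronizing word for a finite automaton.
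Separate one pair, then the image of a second pair, and so on.
This gives a single composite $f=f_{B_1}\circ\cdots\circ f_{B_k}$ which separates all pairs.
Apply $\sort_{B_1},\dots,\sort_{B_k}$, in this order, to any ruling of the given type.
Two points with distinct itineraries $x,y$ are then ordered like the blocks of $f(x,y)$.
This depends only on $x$ and $y$, and so defines the required order on $Y$.
\end{proof}

Fix such an order for each type, and call a ruling \textbf{normal} if its itinerary map is weakly increasing.
By Lemmas~\ref{lem_wedge}, \ref{lem_move} and~\ref{lem_sync} and induction on length,
\begin{equation}\label{eq_normal}
\cl\,\mc T(X_\bd)\text{ is spanned by the }\cl(W_\rho)\text{ with }\rho\text{ normal.}
\end{equation}

\subsection{Counting}\label{subsec_count}

On $Y$ the involution $\rho$ has no fixed points, and $\tau$ fixes exactly the points on legs.
So each orbit of $\langle\rho,\tau\rangle$ is a cycle or a path between two legs.
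The fibers of $X\to Y$ have constant size along an orbit, which we call its \textbf{multiplicity}.

\begin{lemma}\label{lem_types}
The types of rulings of $X_\bd$ inject into the set of functions $m:\Gamma\to\ZZ_{\geq0}$ with $\sum m_\gamma\bd(\gamma)=\bd$.
Under this map cycles correspond to closed geodesics, paths to arcs, and multiplicities to the nonzero values of $m$.
\end{lemma}

\begin{proof}
An orbit traces a walk in our graph.
It does not backtrack, because $\rho$ never pairs points of the same $X_h$.
The geodesic $\gamma$ in its homotopy class forms no bigons with $\ba$, so it passes the gates in the same sequence.

Consider a graded embedded arc crossing the disk $S\setminus\ba$ from the side $h$ to the side $h'\neq h$.
The difference of its degrees at the two gates depends only on $h$ and $h'$.
A wedge with its two rays projects to a curve regularly homotopic to such an arc: both can be drawn with a single vertical tangent, through which they turn in the same direction.
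So this difference is the one prescribed by the definition of a ruling.
The segments of $\gamma$ in $S\setminus\ba$ are embedded, hence the degrees along the orbit come from a grading of $\gamma$.

Suppose $\gamma$ covers a closed geodesic $k$ times.
Then $k$ times the change of degree around that geodesic is zero.
So the degrees are periodic too, and $k$ points of the orbit have the same itinerary.
Thus $k=1$ and $\gamma\in\Gamma$.
Finally, the itineraries in the orbit can be read off from the graded geodesic $\gamma$, so the type is determined by $m$.
\end{proof}

Let $p(n)$ denote the number of partitions of $n$.

\begin{lemma}\label{lem_cocenter}
The closures $\cl(W_\rho)$ of the normal rulings of type $m$ lie in the span of $\prod_{\gamma\text{ closed}}p(m_\gamma)$ links.
\end{lemma}

\begin{proof}
The map $X\to Y$ is the same for all these rulings, and its fibers $X_y$ are intervals.
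Each of the rulings is given by bijections $X_y\to X_{\rho y}$.
Let $\rho_0$ be the ruling for which all these bijections are increasing.
Let $H_y$ be the Iwahori--Hecke algebra over $R$ on the strands $X_y$.
It acts on $\mc T(X)$ by \eqref{eq_hecke}, and the actions for different $y$ commute.
By \eqref{eq_action}, the closures in question lie in the image of
\[
\bigotimes_{y\in Y}H_y\longrightarrow\Skein,\qquad u\mapsto\cl(uW_{\rho_0}).
\]

Also by \eqref{eq_action}, the $i$-th generators of $H_y$ and $H_{\rho y}$ have the same effect on $W_{\rho_0}$.
So a generator on the right of the factor $H_y$ may be moved to the right of $H_{\rho y}$.
By \eqref{eq_slide}, a generator on the left of $H_y$ may be moved to the left of $H_{\tau y}$.
On a leg it may be replaced by $t$.

Along a path, all factors can thus be moved to one end and replaced by a scalar.
Consider a cycle $y_1,\ y_2=\rho y_1,\ y_3=\tau y_2,\dots,y_{2k}$ of multiplicity $n$, with Hecke algebra $H$.
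Let $*$ be the anti-involution of $H$ fixing the generators.
The moves above show that the map depends on $u_1\otimes\cdots\otimes u_{2k}$ only through the class of
\[
u_1u_2^*u_3\cdots u_{2k}^*\qquad\text{in }H/[H,H].
\]
By Geck--Pfeiffer~\cite{GP}, this module is spanned by $p(n)$ positive permutation braids, one of minimal length for each conjugacy class of the symmetric group.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_bound}]
The number of multicurves with $|\lambda_\gamma|=m_\gamma$ for all $\gamma$ is $\prod_{\gamma\text{ closed}}p(m_\gamma)$.
By \eqref{eq_normal} and Lemmas~\ref{lem_types} and~\ref{lem_cocenter}, the module $\cl\,\mc T(X_{\bd'})$ therefore lies in the span of at most $|\{\bl\mid\bd(\bl)=\bd'\}|$ links.
Sum over $\bd'\leq\bd$ and apply Lemma~\ref{lem_closure}.
\end{proof}

\section{From skein to Hall}\label{sec_proofs}

We return to $\theta=\theta_\hyp$ and prove the three theorems of the introduction in turn.

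\subsection{Injectivity}\label{subsec_inj}

Fix $\bd$ and let $(G_j)$ be the links of Proposition~\ref{prop_bound}.
There is a square matrix $M$ over $R$ with
\[
L_\bl=\sum_jM_{\bl j}G_j\qquad\text{for }\bl\in\mc M(\bd).
\]
Let $K(q)_{j\bmu}$ be the coefficient of $[U_\bmu]$ in $\Phi(G_j)$.
Then for every prime power $q$,
\begin{equation}\label{eq_matrix}
D(q)=M(q)K(q).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_A}]
By Lemma~\ref{lem_det} and \eqref{eq_matrix}, the matrix $M(q)$ is invertible.
So in $\Skein_q$ each $G_j$, and hence each link with $\bd(L)\leq\bd$, is a combination of the $L_\bl$.
As $\bd$ is arbitrary, the $L_\bl$ span $\Skein_q$.
Their images under $\Phi$ are linearly independent, again by Lemma~\ref{lem_det}.
\end{proof}

\subsection{Integrality}\label{subsec_integral}

\begin{lemma}\label{lem_constructible}
Fix a prime $p$, a link $G$ with generic projection, and a multicurve $\bmu$.
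There are integers $n_i$ and nonzero complex numbers $\alpha_i$ such that, for all $r\geq1$, the number of rank one pairs $(E,\delta)$ over $\FF_{p^r}$ with $(G,E,\delta)\cong U_\bmu$ is $\sum_in_i\alpha_i^r$.
\end{lemma}

\begin{proof}
The structure maps are finite sums over polygons, which do not depend on the field.
So the pairs $(E,\delta)$ are the points of an affine scheme of finite type over $\FF_p$, with the monodromies and the coefficients of $\delta$ as coordinates.
The same holds for tuples consisting of such a pair, closed morphisms to and from $U_\bmu$, and homotopies exhibiting them as inverse.
By Chevalley's theorem, the image $\mc Z$ of the second scheme in the first is constructible.

An $\FF_{p^r}$-point lies in $\mc Z$ if and only if the corresponding object $X$ becomes isomorphic to $U_\bmu$ over a finite extension.
By the Noether--Deuring theorem, applied to projective modules over the finite-dimensional algebra $\Ext^0(X\oplus U_\bmu,X\oplus U_\bmu)$, this happens if and only if $X\cong U_\bmu$.
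The number in question is therefore $|\mc Z(\FF_{p^r})|$.
It has the stated form because the zeta function of $\mc Z$ is rational~\cite{Dwo}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_B}]
The coefficients of a linear relation among the $L_\bl$ vanish at every prime power by Lemma~\ref{lem_det}, so they are zero.
To see that the $L_\bl$ span, it suffices to show that $\det M$ is a unit of $R$.

Fix a prime $p$, and let $a(r)$ be the determinant of the matrix of the numbers in Lemma~\ref{lem_constructible} for the links $G_j$ and the $\bmu\in\mc M(\bd)$.
Take determinants in \eqref{eq_matrix} and use \eqref{eq_phi} and Lemma~\ref{lem_det}.
We find $\Delta\in\ZZ[t^{\pm1}]$, equal to $\det M$ up to a unit of $R$, and $k\geq0$, such that
\[
\Delta(p^r)\,a(r)=(p^r-1)^k\qquad\text{for all }r\geq1 .
\]
The map $[\alpha]\mapsto(\alpha^r)_{r\geq1}$ embeds the group ring $\ZZ[\CC^\times]$ into the ring of sequences, and its image contains $a$ by Lemma~\ref{lem_constructible}.
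Hence $\Delta$ divides $(t-1)^k$ in $\ZZ[\CC^\times]$, where $t=[p]$.
Discarding all terms outside $p^\ZZ$ is a $\ZZ[t^{\pm1}]$-linear retraction onto $\ZZ[t^{\pm1}]$.
So $\Delta$ divides $(t-1)^k$ already in $\ZZ[t^{\pm1}]$, and is a unit of $R$.
\end{proof}

\subsection{The image}\label{subsec_image}

\begin{lemma}\label{lem_unipotent}
Let $I$ be a circle.
The span of the $c_\lambda$ with $|\lambda|=n$ has a basis consisting of the elements $\sum_{A\in GL_n(\FF_q)}\chi(A)[(\KK^n,A)]$, with $\chi$ unipotent.
\end{lemma}

\begin{proof}
Identify a class function $f$ on $GL_n(\FF_q)$ with
\[
\sum_{[V]}\frac{f(V)}{|\Aut(V)|}[V]=\frac1{|GL_n(\FF_q)|}\sum_Af(A)[(\KK^n,A)].
\]
By Riedtmann's formula the Hall product becomes $(ff')(V)=\sum_{V'\subset V}f(V')f'(V/V')$.
The element $(q-1)c_k$ is the function counting the cyclic vectors of a $k$-dimensional module.
Let $u_n$ be the constant function $1$ in dimension $n$.
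Grouping the nonzero vectors of a module by the submodule they generate gives
\[
(q^n-1)u_n=(q-1)\sum_{k=1}^nc_ku_{n-k}.
\]
So the $c_k$ and the $u_k$ generate the same graded subalgebra.
The product $u_{\lambda_1}\cdots u_{\lambda_l}$ is the permutation character on partial flags of type $\lambda$.
It does not depend on the order of the factors, and these characters have the same span as the unipotent ones~\cite{Ste}.
\end{proof}

Together with Theorem~\ref{thm_B} and Propositions~\ref{prop_distinct} and~\ref{prop_value}, this proves the first part of Theorem~\ref{thm_C}.
For the second part $\theta$ is arbitrary, and we need to know all objects of $\mc F^\vee$.
In the combinatorial model of the Fukaya category the answer is due to Haiden--Katzarkov--Kontsevich~\cite{HKK}.
In the present model it follows from what we have shown.

\begin{lemma}\label{lem_all}
Every object of $\mc F^\vee$ is isomorphic to a geodesic object.
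\end{lemma}

\begin{proof}
If $E$ has rank one, then $[(L,E,\delta)]$ has a nonzero coefficient in $\Phi(L)$, since all terms of \eqref{eq_phi} are positive.
But $\Phi(L)$ is a combination of geodesic objects.

In general, decompose $E$ into cyclic modules on each closed component of $L$ and into lines on each arc.
Form the satellite $L'$ of $L$ with the corresponding patterns $C_\lambda$, as in Subsection~\ref{subsec_sat}.
The direct sum of the cyclic modules occurs in $c_\lambda$.
So by (F3) there are a rank one local system $E'$ and an element $\delta_0$, supported on short generators, which make each pattern isomorphic to the zero section with local system $E$.

Compute heights in the limit $\varepsilon\to0$, as in the proof of \cite[Proposition 3.2]{H}.
The generators of height zero are then the short ones.
The polygons contributing to $\mc C_0$ are those whose area tends to zero, and they come from the annuli and strips around the components of $L$.
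Thus $(L',E',\delta_0)$ is an object of the curved category which is isomorphic to $(L,E)$ in $\mc C_0$.
By (F4), $(L,E,\delta)$ is isomorphic to a rank one object $(L',E',\delta_0+\delta_1)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm_C}]
If $\Gamma$ contains no closed geodesic, then all $G_m$ are trivial, and $\Phi$ is onto by Lemma~\ref{lem_all}.
If it contains one, then $\Phi$ is not onto, since $GL_2(\FF_q)$ has $q^2-1\geq3$ conjugacy classes and only two unipotent characters.
A disk has no closed geodesic.
An annulus has one, and it can be graded if and only if the winding number of $\eta$ along it is zero.

In all other cases our graph has at least two loops, and we must find a closed geodesic which can be graded.
Closed geodesics correspond to closed walks in the directed graph whose vertices are the oriented loops, with an arrow from each to every one except its inverse.
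This directed graph is strongly connected.
By the proof of Lemma~\ref{lem_types}, its arrows carry integer weights such that a geodesic can be graded exactly when its walk has total weight zero.
Reversing a geodesic changes the sign of the weight.
So either all closed walks have weight zero, or both signs occur.
In the latter case, strong connectivity gives closed walks of weights $a>0$ and $-b<0$ through a common vertex.
Running $b$ times through the first and $a$ times through the second gives weight zero.
\end{proof}

\begin{coro}
Let $\bl,\bl',\bmu$ be multicurves consisting of arcs.
There is an element of $R$ whose value at every prime power $q$ is the coefficient of $[U_\bmu]$ in the product $[U_\bl][U_{\bl'}]$ in $\Hall(\mc F^\vee)$.
\end{coro}

\begin{proof}
By Proposition~\ref{prop_value}, for a multicurve $\boldsymbol\alpha$ consisting of arcs, $\Phi(L_{\boldsymbol\alpha})$ is $[U_{\boldsymbol\alpha}]$ times the value of a fixed unit of $R$.
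By Proposition~\ref{prop_distinct}, $[U_{\boldsymbol\alpha}]$ occurs in the image of no other basis element.
So up to a unit, the required element is the coefficient of $L_\bmu$ in $L_\bl L_{\bl'}$, which lies in $R$ by Theorem~\ref{thm_B}.
\end{proof}

\end{document}
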